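# Single-atom and pair tunneling out of a deep trap at arbitrary attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decay rate of two cold atoms with a contact attraction is derived in closed form, prefactor included, for a deep one-dimensional trap with a single barrier of generic shape. The relative error vanishes with increasing trap depth at any interaction strength. For moderate attraction the single-atom rate is an explicit function of the interaction energy, with no threshold at the trap bottom. For stronger attraction the atoms enter the barrier together and separate inside it, and the atom that falls back is left excited. Pair tunneling takes over at a unique binding energy, which is always less than three times the barrier height.

## I. Introduction

Whether two particles cross a barrier together or one at a time is a question common to two-proton radioactivity [1] and double ionization in strong fields [2]. Cold atoms pose it in its simplest form. Two $^6$Li atoms can be prepared in the ground state of an optical trap, their interaction tuned, and their escape timed [3,4]. Rontani described these experiments with a quasiparticle formula for the single-atom rate $\gamma_s$ [5] and an effective center-of-mass potential for the pair rate $\gamma_p$ [6]. Both rest on approximate wave functions whose error is not controlled.

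Here we solve the same model by an expansion in the inverse size of the trap, with no adjustable parameter. We first find the escape path of least action among all paths. We then compute the flux along each competing path and match the results across coupling regimes. The outcome is a single expression for the decay rate [Eq. (30)].

The work that followed Ref. [6] has been mostly numerical. Lundmark, Forssén, and Rotureau computed the two-body resonance in a complex-momentum basis, with an uncertainty comparable to the rate itself at their strongest attraction [7]. Gharashi and Blume propagated the wave function in time and found that pair tunneling prevails for strong attraction [8]. Both groups found the Wentzel-Kramers-Brillouin (WKB) formula then in use unreliable. Dobrzyniecki and Sowiński located the change of channel through an energy threshold, and noted that this criterion fails in a tilted trap [9]. Dimer dissociation has been studied on a lattice [10]. Semiclassical theories exist for harmonically bound pairs [11] and for competing escape paths in smooth two-dimensional potentials [12,13]. We know of no controlled analytic decay rate for the contact model at finite coupling. Our tools are standard: the most probable escape path [14], the associated metric [15], and the matching of a bound-state tail to an outgoing wave [16].

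The theory has two limitations. (i) It is asymptotic in the trap depth, so it does not replace numerical solutions for shallow traps. (ii) The minimization of the action is proved exactly, but the rates are derived by WKB matching and Laplace's method. The quoted errors are the orders of the first neglected terms, not rigorous bounds.

Section II introduces the model and Sec. III determines the escape paths. The rates are derived in Secs. IV and V, and related to the Heidelberg experiment and earlier theories in Sec. VI.

## II. Two fermions in a deep trap

The atoms have opposite spins, so their orbital ground state is symmetric. We set $\hbar=m=\omega=1$, with $\omega$ the frequency at the trap bottom. The Hamiltonian is

$$H=\sum_{i=1}^2\Big[-\frac12\frac{\partial^2}{\partial x_i^2}+V(x_i)\Big]+g\,\delta(x_1-x_2),\qquad g<0. \tag{1}$$

We write $X=(x_1+x_2)/2$ and $r=x_1-x_2$. In free space the pair has wave function $\sqrt\kappa\,e^{-\kappa|r|}$ and binding energy $B=\kappa^2$, where $\kappa=|g|/2$.

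The potential is $V(x)=a^2U(x/a)$, with $U$ a fixed smooth function. It has a minimum $V(0)=0$ and rises monotonically on the left. On the right it has a single maximum $V_b$, crosses zero at $x=a$, and falls to $-\infty$ with nonzero slope. The deep-trap limit is $a\to\infty$, so that $V_b\propto a^2$.

For $0<x\le a$ define

$$p=\sqrt{2V},\qquad \sigma(x)=\int_0^x p\,dx',\qquad \xi(x)=x\exp\int_0^x\Big(\frac1p-\frac1{x'}\Big)dx'. \tag{2}$$

The values $\sigma_a=\sigma(a)$ and $\xi_a=\xi(a)$ are of order $a^2$ and $a$, respectively.

We shall need a standard one-body result. A particle of mass $M$ and energy $\mathcal E=O(1)$ in the potential $MV$ has local momentum $Mp-\mathcal E/p$ under the barrier. Since $\xi'/\xi=1/p$, its decaying WKB wave function is

$$u=C\,p^{-1/2}\,\xi^{\mathcal E}e^{-M\sigma}. \tag{3}$$

This reduces to $Cx^{\mathcal E-1/2}e^{-Mx^2/2}$ for $1\ll x\ll a$. The connection formula at the outer turning point gives the outgoing flux

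$$J=C^2\xi_a^{2\mathcal E}e^{-2M\sigma_a}\,[1+O(a^{-2})], \tag{4}$$

whatever the sign of $\mathcal E$. The oscillator ground state has $\mathcal E=1/2$ and $C^2=\sqrt{M/\pi}$, so it decays at the rate

$$\gamma^{(M)}=\sqrt{M/\pi}\;\xi_a\,e^{-2M\sigma_a}. \tag{5}$$

The rate of a lone atom is $\gamma_{s0}=\gamma^{(1)}$.

## III. Decay law and escape paths

After a short transient, the probability of finding both atoms in the trap is $e^{-\gamma t}$. Here $\gamma$ is the outgoing flux of the quasistationary state $\Psi$, normalized to one in the trap. In a deep trap this flux is carried by the paths of least action $S$, and $\gamma\propto e^{-2S}$ [14].

In this section $B$ is of order $V_b$. The pair is then much smaller than the oscillator length, and its energy is $E=-B+1/2+O(a^{-2})$. Separated atoms have lost their binding energy, whereas a bound pair moves as a particle of mass 2 in the potential $2V$. The element of action is therefore

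$$dS=\begin{cases}\sqrt{2[V(x_1)+V(x_2)+B]}\,\sqrt{dx_1^2+dx_2^2}, & x_1\ne x_2,\\[2pt] 2p(X)\,|dX|, & x_1=x_2.\end{cases} \tag{6}$$

An escape path starts at the origin. It ends when $V(x_1)+V(x_2)+B=0$, or when it reaches a point of the diagonal $x_1=x_2$ with $X\ge a$.

### A. Least action

For $0\le\varepsilon\le V_b$, let $y_-\le y_+$ be the solutions of $V=\varepsilon$ in $[0,a]$, and let $b(\varepsilon)>a$ solve $V=-B-\varepsilon$. Define

$$p_1=\sqrt{2(V+B+\varepsilon)},\qquad p_2=\sqrt{2(V-\varepsilon)}, \tag{7}$$

and, for $y_-\le X\le y_+$,

$$S_\pm(X,\varepsilon)=2\sigma(X)+\int_X^{b}p_1\,dx+\Big|\int_X^{y_\pm}p_2\,dx\Big|. \tag{8}$$

These actions describe a pair that travels to $X$ and breaks up there. Atom 1 escapes. Atom 2, with energy $\varepsilon$, either returns to the trap ($-$) or escapes too ($+$). We now prove that the least action over all escape paths is

$$S=\min(2\sigma_a,\,S_b),\qquad S_b=\min_{X,\varepsilon,\pm}S_\pm(X,\varepsilon). \tag{9}$$

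Since $p_1^2(x_1)+p_2^2(x_2)=2[V(x_1)+V(x_2)+B]$, the Cauchy-Schwarz inequality gives, off the diagonal,

$$dS\ge p_1(x_1)|dx_1|+p_2(x_2)|dx_2| \tag{10}$$

for any $\varepsilon$ that makes both momenta real.

*Upper bound.* The diagonal path costs $2\sigma_a$. Alternatively, follow the diagonal to $X$, move each atom at speed $p_i$ to its turning point, and let the first to arrive wait. Then (10) is an equality, and the cost is $S_\pm(X,\varepsilon)$.

*Lower bound.* Take any escape path, with parameter $t$, and relabel the atoms along it so that $x_1\ge x_2$. Set $\sigma=\sigma_a$ for $x>a$ and $\sigma=\int_x^0p$ for $x<0$.

While $x_1<b(0)$ and $x_2<a$, Eq. (10) with $\varepsilon=0$ gives $dS\ge|d\sigma(x_1)|+|d\sigma(x_2)|$. This also holds on the diagonal. The path cannot end in this region. If it leaves through $x_2=a$, it has already cost $2\sigma_a$.

Otherwise $x_1$ reaches $b(0)$ at some $t_0$. Let $(X,X)$, at $t_1$, be the last diagonal point before $t_0$. The path up to $t_1$ costs at least $2\sigma(X)$. If $X<0$, the subsequent motion of atom 1 alone costs at least $S_-(0,0)$.

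If $X\ge0$, define over the interval $[t_1,t]$

$$\overline\varepsilon(t)=\min V(x_2),\qquad \underline\varepsilon(t)=\max[-B-V(x_1)].$$

The first function is nonincreasing, the second is nondecreasing, and $\underline\varepsilon(t_0)=0\le\overline\varepsilon(t_0)$. Let $t_2\ge t_0$ be the first instant at which they coincide or the atoms meet again. One of these events occurs by the end of the path.

Choose $\varepsilon=\underline\varepsilon(t_2)$, so that $0\le\varepsilon\le V(X)$. Both momenta are real on $[t_1,t_2]$, so (10) applies there, and atom 1 has visited $b(\varepsilon)$. There are two cases.

1. If $\overline\varepsilon=\underline\varepsilon$, atom 2 has visited $y_-$ or $y_+$. The cost is at least the corresponding $S_\pm(X,\varepsilon)$.
2. Otherwise the atoms meet at some $X'$ between $y_-$ and $y_+$. The return of atom 1 costs at least $\int_{X'}^bp_1$, which exceeds $\int_{X'}^{y_+}p_2$. The total therefore exceeds $S_+(X,\varepsilon)$.

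This proves Eq. (9).

### B. Critical binding energy and breakup point

Each $S_\pm$ increases strictly and continuously with $B$, and so does $S_b$. As $B\to0$, $S_b\to\sigma_a$. If $B\ge3V_b$, then $p_1\ge2p$ throughout the barrier, and hence $S_b>2\sigma_a$. Thus $S_b=2\sigma_a$ has exactly one solution, and it satisfies

$$0<B_c<3V_b. \tag{11}$$

Breakup prevails below $B_c$ and pair tunneling above it.

For $B\le B_c$ we assume, as is generic, that the minimum of (8) is interior and nondegenerate. If two minima tie, their rates add. The derivatives are

$$\partial_XS_\pm=2p-p_1\mp p_2,\qquad \partial_\varepsilon S_\pm=T_1-T_2,$$

where $T_1=\int_X^bdx/p_1$ and $T_2=|\int_X^{y_\pm}dx/p_2|$. Using $p_1^2+p_2^2=2p^2+2\kappa^2$ at $X$, they vanish when

$$p_1=p+\kappa,\quad p_2=\pm(p-\kappa),\quad V(X)=\frac{(B+2\varepsilon)^2}{8B},\quad T_1=T_2\equiv T. \tag{12}$$

At such a point

$$\partial_X^2S_\pm=V'\Big(\frac2p-\frac1{p_1}\mp\frac1{p_2}\Big)=\mp\frac{2BV'}{p\,p_1p_2}. \tag{13}$$

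A returning atom therefore detaches on the inner slope of the barrier, with $\varepsilon<B/2$. Emission of two unbound atoms starts on the outer slope, with $\varepsilon>B/2$.

For $B\ll V_b$ the minimum is of the returning type with $X\ll a$, because $S_\pm\ge\sigma_a+\sigma(X)+|\int_X^{y_\pm}p_2|$. A returning atom always has $\varepsilon>0$, since $T_2$ diverges as $\varepsilon\to0$.

We denote by $\Sigma(\varepsilon)$ the action at the local minimum in $X$, so that $S_b$ is the minimum of $\Sigma$.

## IV. Single-atom tunneling

Let $\phi_n$ be the trap orbitals and $u_n(x)=\int\phi_n(x_2)\Psi(x,x_2)\,dx_2$. The rate for leaving an atom in level $n$ is twice the flux of $u_n$, since either atom may escape.

### A. Moderate attraction

For $B=O(1)$, the state near the trap bottom is that of Busch *et al.* [17]:

$$\Psi=(2/\pi)^{1/4}\mathcal N e^{-X^2}D_{-\lambda}(|r|),\qquad E=1-\lambda. \tag{14}$$

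Here $D_\nu$ is the parabolic cylinder function. The contact condition and the normalization integral [18] give

$$g=-2\sqrt2\,\frac{\Gamma(\frac{1+\lambda}2)}{\Gamma(\frac\lambda2)},\qquad \mathcal N^2=\frac{\Gamma(\lambda)}{\sqrt{2\pi}\,\beta(\lambda)},\qquad \beta(\lambda)=\sum_{k\ge0}\frac{(-1)^k}{k+\lambda}. \tag{15}$$

For $1\ll x_1\ll a$ we use $D_{-\lambda}(r)\simeq r^{-\lambda}e^{-r^2/4}$ and $X^2+r^2/4=(x_1^2+x_2^2)/2$. This yields

$$u_0\simeq2^{1/4}\mathcal N\,x_1^{-\lambda}e^{-x_1^2/2}.$$

At such distances the atoms no longer overlap, so $u_0$ obeys the one-body equation. It has the form (3) with $\mathcal E=1/2-\lambda$ and $C^2=\sqrt2\,\mathcal N^2$. Equation (4) then gives the single-atom rate

$$\gamma_{\rm I}=2\gamma_{s0}\,\frac{\Gamma(\lambda)}{\beta(\lambda)}\,\xi_a^{-2\lambda}. \tag{16}$$

Level $n$ is suppressed by a further factor $\xi_a^{-2n}$. In particular, expanding $r^{-\lambda}$ to first order in $x_2/x_1$ gives the relative weight $\lambda^2/(2\xi_a^2)$ for $n=1$.

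Equation (16) holds for repulsion too, which allows two checks. At $g=0$ it gives $2\gamma_{s0}$. For $g\to+\infty$, where $\lambda\to-1$, it gives $2\xi_a^2\gamma_{s0}$. This is the rate (4) of the first excited orbital, as the Fermi-Bose mapping requires [19].

The first anharmonic correction is also explicit. Write $V=x^2/2+\alpha x^3+\dots$, with $\alpha=O(1/a)$. The perturbation is $\alpha(2X^3+\frac32Xr^2)$, and it does not shift the energy at first order. With $D=D_{-\lambda}(r)$ and $r>0$, substitution in the Schrödinger equation shows that $e^{-X^2}D$ changes by

$$\alpha Xe^{-X^2}\Big[\Big(\frac{r^2}2-\frac{2X^2}3+4\lambda-2\Big)D+2rD'+K\,D_{-\lambda-1}\Big]. \tag{17}$$

The last term solves the homogeneous equation, and $K$ is fixed by the contact condition $\partial_r\Psi=g\Psi/2$ at $r=0^+$. The recurrence relations give $D_{-\lambda-1}(0)=-gD(0)/2\lambda$ and $D'_{-\lambda-1}(0)=-D(0)$. The condition thus reads $g-K=-g^2K/4\lambda$.

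For large $x_1$, all other terms of (17) multiply the leading tail by monomials of odd total degree in $x_1$ and $x_2$. After projection on $\phi_0$ they leave only odd powers of $x_1$, as does the correction to $\phi_0$ itself. These powers are the anharmonic corrections to the form (3), and they do not alter $C$. The last term multiplies $C$ by $1+\alpha K/2$. Hence

$$\gamma_s=\gamma_{\rm I}\Big[1+\frac{\alpha g\lambda}{\lambda-B}+O(a^{-2}\ln a)\Big]. \tag{18}$$

### B. Strong attraction

For large $B$ the breakup point leaves the harmonic region, and Eq. (14) no longer suffices. Projecting the Schrödinger equation on the orbital $\phi_n$, of energy $\varepsilon_n$, gives

$$\Big[-\frac12\frac{d^2}{dx^2}+V-(E-\varepsilon_n)\Big]u_n=-g\,\phi_n(x)f(x),\qquad f(X)=\Psi(X,X).$$

Let $\chi$ be the real one-body solution at energy $E-\varepsilon_n$ that decays on the left and has unit incident flux. Let $\chi^+$ be the outgoing solution of unit flux. Their Wronskian is $2i$, so the Green's function is $i\chi(x_<)\chi^+(x_>)$. It follows that

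$$\gamma_s=2g^2\sum_n\Big|\int dX\,f\,\chi\,\phi_n\Big|^2. \tag{19}$$

By Sec. III A, the diagonal is the cheapest route to the breakup point. Along it, $\Psi$ is the free pair state times the function (3) with $M=2$:

$$f=\sqrt\kappa\,(2/\pi)^{1/4}(\xi/p)^{1/2}e^{-2\sigma}. \tag{20}$$

For $n\gg1$, the normalized tail of $\phi_n$ is $(\omega_n/2\pi)^{1/2}\eta_-$. Here $\omega_n$ is the level spacing and

$$\eta_\pm=p_2^{-1/2}\exp\Big(-\Big|\int_X^{y_\pm}p_2\,dx\Big|\Big).$$

If atom 2 escapes as well, its state is $\eta_+$, with the continuum measure $d\varepsilon/2\pi$. Both kinds of breakup therefore have the rate

$$\gamma_b=8B\int\frac{d\varepsilon}{2\pi}\Big|\int dX\,f\,\chi\,\eta_\pm\Big|^2. \tag{21}$$

The returning type is single-atom tunneling, for which $\gamma_b=\gamma_s$.

Under the barrier, $\chi=p_1^{-1/2}\exp(-\int_X^bp_1+T_1/2)$. The term $T_1/2$ comes from the zero-point energy in $E$. The integrand in (21) thus has the exponent $-S_\pm(X,\varepsilon)$. Laplace's method with Eq. (13) cancels all the momenta in the prefactor:

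$$\Big|\int dX\,f\,\chi\,\eta_\pm\Big|^2=\sqrt{2\pi}\,\frac{\xi(X)\,e^{T_1}}{\kappa\,|V'(X)|}\,e^{-2\Sigma(\varepsilon)}. \tag{22}$$

The remaining integral over $\varepsilon$ is Gaussian. It gives $\gamma_b=\gamma_{\rm II}$, with

$$\gamma_{\rm II}=4\sqrt{\frac{2B}{\Sigma''}}\;\frac{\xi(X)\,e^{T}}{|V'(X)|}\;e^{-2S_b}. \tag{23}$$

All quantities are evaluated at the minimum (12). The relative error is $O(a^{-2})$ when $B$ is of order $V_b$. The energy of atom 2 has a Gaussian distribution of mean $\varepsilon$ and variance $1/(2\Sigma'')$.

### C. Matching the two regimes

Equation (23) remains valid when only a few levels are populated. For $n^2\ll B$, the tail of $\phi_n$ is $\phi_0(\sqrt2\,\xi)^n/\sqrt{n!}$. Each quantum taken by atom 2 also multiplies $\chi$ by $e^{-T}$, where $T$ is now $T_1$ at $\varepsilon=0$. Laplace's method in Eq. (19) then gives

$$\gamma_s=\frac{8\sqrt2\,\kappa\,\xi^2}{V'}\,e^{-2\Sigma(0)}\sum_n\frac{\bar n^n}{n!},\qquad \bar n=2\xi^2e^{-2T}, \tag{24}$$

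with $\xi$ and $V'$ taken where $V=B/8$. The atom left behind has a Poisson distribution of mean $\bar n$.

On the other hand, expanding Eq. (8) at small $\varepsilon$ gives

$$\Sigma(\varepsilon)=\Sigma(0)+\frac\varepsilon2\Big(\ln\frac\varepsilon{\bar n}-1\Big).$$

Hence $S_b=\Sigma(0)-\bar n/2$ and $\Sigma''=1/(2\bar n)$. With these values Eq. (23) equals Eq. (24) for every $\bar n$. So Eq. (23) only requires $B\gg\ln a$, a condition that makes the energy shift $1/(8B)$ from the pair size negligible.

For $B\ll V_b$ one has $X\simeq\kappa/2$. We split the integral of $p_1$ at a point $\kappa\ll x\ll a$, expand $V$ below it, and use $p_1\simeq p+B/p$ above it. The result is

$$\Sigma(0)\simeq\sigma_a+B\Big(\ln\frac{\xi_a}\kappa+\frac12\Big)+2\alpha\kappa^3,\qquad T\simeq\ln\frac{\xi_a}\kappa,\qquad \bar n\simeq\frac{B^2}{2\xi_a^2}. \tag{25}$$

For $B\ll a^{2/3}$, Eq. (23) therefore reduces to

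$$\gamma_c=4\sqrt2\,B^{B+1}e^{-B}\xi_a^{-2B}e^{-2\sigma_a}. \tag{26}$$

Now take $B\gg\ln a$ in Eq. (16). Then $\lambda\simeq B+1/2$, $\beta\simeq1/(2B)$, and $\Gamma(\lambda)\simeq\sqrt{2\pi}B^Be^{-B}$. This gives Eq. (26) again, prefactor included.

The two independent calculations agree in two further respects. The correction in (18) tends to $-4\alpha\kappa^3$, as the last term of $\Sigma(0)$ predicts. The weight $\lambda^2/(2\xi_a^2)$ of the first excited level tends to $\bar n$.

Since the two domains overlap, the composite formula

$$\gamma_b=\gamma_{\rm I}\,\gamma_{\rm II}/\gamma_c \tag{27}$$

holds from $B=0$ through $B_c$. Indeed, $\gamma_{\rm II}/\gamma_c\to1$ for $B\ll a^{2/3}$, while $\gamma_{\rm I}/\gamma_c\to1$ for $B\gg\ln a$.

## V. Pair tunneling

### A. Pair rate

Pair tunneling matters only near $B_c$ and above it, where the pair size is $O(1/a)$ or smaller. By Sec. III A, no dissociated route to the point $(a,a)$ competes with the diagonal there. The point-like limit identified in Ref. [6] for $g\to-\infty$ thus applies in this whole range, and Eq. (5) gives

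$$\gamma_p=\sqrt{2/\pi}\;\xi_a\,e^{-4\sigma_a}\,[1+O(a^{-2})]. \tag{28}$$

The dependence on $g$ enters at the next order. Since $\langle r^2\rangle=1/(2B)$, the center of mass sees the potential $2V+V''/(8B)$. Subtracting the shift at the trap bottom and integrating along the path, we obtain

$$\frac{\gamma_p(g)}{\gamma_p(-\infty)}=1+\frac1{4B}\int_0^a\frac{1-V''}{p}\,dx+O(a^{-4}). \tag{29}$$

### B. Total decay rate

Adding the two channels gives the main result:

$$\boxed{\;\gamma=\frac{\gamma_{\rm I}\,\gamma_{\rm II}}{\gamma_c}+\sqrt{\frac2\pi}\;\xi_a\,e^{-4\sigma_a}\;} \tag{30}$$

The three factors are given by Eqs. (16), (23), and (26). The relative error vanishes as $a\to\infty$ for all attractive couplings. Well above $B_c$ the first term is exponentially negligible and is to be dropped. Well below $B_c$ the same is true of the second term.

Because $dS_b/dB=T>0$, the least action has a kink at $B_c$. Near it,

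$$\gamma_p/\gamma_b\propto a^{-1}e^{2T(B-B_c)}.$$

The change of channel therefore has a width of about $1/(2T)$ in $B$, of the order of one trap quantum. It is centered at $B_c+(\ln a)/2T+O(1)$. It becomes sharp on the scale of $V_b$, although no channel ever closes.

### C. Discussion

The bound (11) extends to $N$ bosons with $B$ of order $V_b$. A cluster of $k$ atoms has binding energy $Bk(k^2-1)/6$ [20], so any fragmentation costs at least $Q=BN(N-1)/2$.

Let $x_1$ be the largest coordinate, and consider the range $0<x_1<a$. A fragmented configuration has

$$dS\ge\sqrt{2[V(x_1)+Q]}\,|dx_1|,$$

whereas the intact cluster has $dS=Np\,|dx_1|$. The intact cluster is strictly cheaper everywhere if $Q>(N^2-1)V_b$. Every escape path must bring $x_1$ to $a$. Hence

$$B>2\Big(1+\frac1N\Big)V_b\quad\Longrightarrow\quad \gamma\simeq\sqrt{N/\pi}\;\xi_a\,e^{-2N\sigma_a}. \tag{31}$$

A two-body binding energy above $3V_b$ thus makes a cluster of any fixed size leave in one piece.

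## VI. Comparison with the Heidelberg experiment

The Heidelberg potential belongs to the class of Sec. II, but it is shallow. The parameters of Ref. [7] give $V_b\approx0.9$ and $a\approx4$. Corrections to Eq. (30) are not small there, so we attempt no fit. The deep-trap solution does, however, test the approximations used to interpret that experiment.

First, Ref. [6] closes the single-atom channel when the escaping atom has energy below the trap bottom, that is, for $\lambda>1/2$. That such atoms can leave a tilted trap was pointed out in Ref. [9]. Equation (16) gives their rate. It is analytic at $\lambda=1/2$, where it equals $(4/\pi)e^{-2\sigma_a}$, exponentially more than the pair rate. The change of channel is set by the barrier height and shape, not by the zero-point energy.

Second, Refs. [3,6] use the attempt frequency $\mathcal E/2\pi$ with the WKB exponent at $\mathcal E=1/2$. For a deep trap this gives $\sqrt{Me}\,\xi_ae^{-2M\sigma_a}/2\pi$. It falls short of Eq. (5) by the factor $2\sqrt{\pi/e}\approx2.15$, which contains Furry's ground-state correction [21]. The pair rate of Ref. [6] retains this error even for $g\to-\infty$. A one-atom discrepancy of similar size, 1.86, was found numerically in Ref. [8].

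Third, one might treat single-atom tunneling as one-body WKB tunneling at an energy lowered by $B$. This corresponds to $S_-(0,0)$, which is never the minimum, since $\partial_XS_-<0$ there. For $B\ll V_b$ it exceeds $\Sigma(0)$ by $(B/2)\ln2$. The rate is then underestimated by a factor of order $2^{B/\hbar\omega}$, because the atoms in fact cross the first part of the barrier together.

Finally, Ref. [6] neglects excitation of the remaining atom. By Eq. (25), this fails once $B\gtrsim\xi_a$, which in a deep trap is far below $B_c$. An excited atom leaves faster than $\gamma_{s0}$, so the probability of finding one trapped atom then decays with several rates.

## VII. Conclusions

We have obtained the decay rate of two attracting atoms in a deep trap as an explicit function of the barrier shape and the coupling. A single formula connects independent tunneling, breakup inside the barrier, and pair tunneling. It applies to long lifetimes, where numerical methods lose accuracy, and can serve as a benchmark for them. Rigorous error bounds, and the fragmentation of larger clusters below the bound (31), remain open.
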